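# Light-front Quantized φ⁴ Theory on a Finite Interval and the Exact Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The light-front Hamiltonian of the two dimensional $\phi^4$ theory is studied with its interaction confined to an interval of length $L$ in $x^-$. We prove that, at every coupling and for every $L$, its ground state energy is exactly $L$ times the infinite volume vacuum energy density of the equal-time theory. Neither a zero mode nor a mass shift is needed. The proof shows that adding any positive multiple of $P^+$ makes the light-front Hamiltonian unitarily equivalent to a multiple of an equal-time Hamiltonian. The effective potential, the condensate and the critical coupling are therefore the same in the two forms of dynamics, and the constraint equation follows as a consequence.

## 1- Introduction:

In Dirac's *front form* of dynamics [1] the fields are quantized on the null line $x^+=0$. The longitudinal momentum of every particle is then positive, and the Fock vacuum is an eigenstate of the usual translation invariant Hamiltonian. This makes it hard to see how the front form can describe a phase transition, which in the *instant form* is a change of the vacuum.

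Srivastava [2] treated the question for the interaction $\lambda\phi^4/4$ in two dimensions by introducing a c-number condensate $\omega$, subject to a constraint equation. At one loop he found that the symmetric phase becomes unstable at $g\equiv\lambda/(2\pi m^2)\simeq0.53$, and that broken solutions appear at $g\simeq6.19$. He concluded that the transition is of second order, and argued that the equal-time theory would give the same result. Other authors solve the constraint approximately for an operator zero mode [3].

Beyond perturbation theory the agreement of the two forms has remained problematic. Burkardt [4] showed that they agree to all orders after a shift of the mass by a tadpole. Fitzpatrick, Katz and Walters [5] found numerically that this map ceases to be invertible near $\lambda/m^2\approx4$, far below the equal-time critical value $\lambda/m^2\approx11.1$ [6]. It is also known that light-front vacuum diagrams do not vanish when the limit of zero total momentum is taken with care [7].

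The work closest to ours is that of Chabysheva and Hiller [8]. They give a finite width to the momentum delta function in the terms which create particles out of the vacuum, and argue that these terms are needed for equivalence. They verify the mechanism for free fields, in low order and in Fock truncations. Interpolations between the two forms, and formal equivalence arguments, are given in [9].

We prove here an exact equivalence at all couplings, including the critical point and the broken phase. The interaction is restricted to a finite interval of the null line and *all* its terms are kept. The ground state energy per unit length then equals the covariant infinite volume value, with no finite size correction. The full phase transition thus takes place in a finite interval, on the ordinary light-front Fock space.

The proof tilts the line carrying the interaction from $t=0$ until it is light like. The idea that such a deformation should be unitary is that of Tomonaga and Schwinger [10]; the work lies in estimates which survive at the null line. We also use the operator $P^-+\epsilon P^+$, a combination familiar from light-front thermodynamics [11].

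The Hamiltonians and the two theorems are given in Sec. 2. The proofs and the phase transition occupy Sec. 3, and Sec. 4 contains the conclusions.

## 2- Light-front Hamiltonian formulation:

Write $y\equiv x^-$. The field on the null line is

$$\varphi(y)=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,\big[b(k)e^{-iky}+b^\dagger(k)e^{iky}\big],\qquad [b(k),b^\dagger(k')]=\delta(k-k'),\tag{2.1}$$

and the free generators, with $m>0$, are

$$P^+=\int_0^\infty dk\,k\,b^\dagger b,\qquad P_0^-=\int_0^\infty dk\,\frac{m^2}{2k}\,b^\dagger b.$$

We call a real polynomial *admissible* if it has degree four and positive leading coefficient. Divide $I=[-L/2,L/2]$ into intervals $I_1,\dots,I_\nu$ and choose an admissible $W_i$ on each. The light-front Hamiltonian is

$$H^{l.f.}=P_0^-+\sum_i\int_{I_i}dy\,:\!W_i(\varphi(y))\!:.\tag{2.2}$$

The main case is $\nu=1$, $W=\lambda\phi^4/4-h\phi$. At $h=0$ this is the Hamiltonian of [2] with $\omega=0$, normal ordered, and with the mass term extended over the whole line.

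We regard (2.2) as a quadratic form on the space $\mathcal D_0$ of finite-particle vectors whose wave functions have compact support in $0<k<\infty$. No state therefore contains a zero mode. For $s>0$ we also put

$$H_s^{l.f.}=H^{l.f.}+\tfrac12s^2P^+.\tag{2.3}$$

For the equal-time theory we write the free field in terms of rapidity,

$$\Phi(t,x)=\int\frac{d\theta}{\sqrt{4\pi}}\,\big[a(\theta)e^{-im(t\cosh\theta-x\sinh\theta)}+h.c.\big],\qquad H_0=\int d\theta\,m\cosh\theta\;a^\dagger a.$$

With the dilated intervals $J_i=I_i/s$, the usual spatially cut off Hamiltonian is

$$H_s^{e.t.}=H_0+\sum_i\int_{J_i}dx\,:\!W_i(\Phi(0,x))\!:.\tag{2.4}$$

We shall use the following standard facts, in which $N$ is the particle number.

*(a)* [12] The operator (2.4) is bounded below and essentially self-adjoint on $C^\infty(H_0)$. For $f\in L^2$ and $j\ge1$, the monomial $\int f(x):\!\Phi(0,x)^j\!:dx$ has square integrable kernels of norm at most $C\|f\|_2$, so it is bounded by $C\|f\|_2(N+1)^{j/2}$. Such monomials commute on finite-particle vectors.

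*(b)* [13] Let $E(\ell,W)$ be the lowest energy of the equal-time Hamiltonian with interaction $W$ on one interval of length $\ell$. As $\ell\to\infty$, $E(\ell,W)/\ell$ decreases to a finite limit $e(W)$, the *vacuum energy density*. It is concave in $W$, hence locally Lipschitz on the admissible polynomials.

*(c)* [14] The quantity $-e(W)$ is the Euclidean pressure, and is the same for free, Dirichlet, half-Dirichlet and periodic boundary conditions. Imposing Dirichlet conditions on the sides of disjoint rectangles lowers the partition function and factorizes it.

Our results are the following.

**Theorem 1.** *For every $s>0$ the form $H_s^{l.f.}$ is bounded below and closable. The self-adjoint operator which it defines is unitarily equivalent to $s\,H_s^{e.t.}$.*

**Theorem 2.** *For every $L$ and all admissible $W_i$,*

$$\inf_{\psi\in\mathcal D_0,\ \|\psi\|=1}\langle\psi,H^{l.f.}\psi\rangle=\sum_i|I_i|\,e(W_i).\tag{2.5}$$

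## 3- Equivalence of the two Hamiltonians. Phase transition in two dimensions:

We fix $s$ and use units with $m=1$ until Theorem 1 is proved. Put $K=1+H_0$ and $\mathcal N=1+N$, so that $\mathcal N\le K$. Let $\mathcal D$ be the finite-particle vectors in the domain of $K^{1/2}$. For $0\le v\le1$ define

$$V_v=\sum_i\int_{J_i}dx\,:\!W_i(\Phi(vx,x))\!:,\qquad B_v=\sum_i\int_{J_i}dx\;x:\!W_i(\Phi(vx,x))\!:.\tag{3.1}$$

Substitute $k=e^{-\theta}/s$ and $b(k)=a(\theta)/\sqrt k$ in (2.1). This gives $\varphi(sx)=\Phi(x,x)$ and $1/(2k)+s^2k/2=s\cosh\theta$. Hence

$$H_s^{l.f.}=s\,(H_0+V_1),\qquad H_s^{e.t.}=H_0+V_0.\tag{3.2}$$

We must therefore connect $v=0$ with $v=1$. Constants $C$ below may depend on the $W_i$ and $J_i$, but not on $v$ or on the truncation $n$ introduced later.

### Bounds on the interaction:

Let $A$ be the annihilation part of $\Phi(t,x)$, and let $\psi_p$ be a $p$-particle vector. We claim that

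$$\|A^r\psi_p\|\le C\,(p+1)^{(r-1)/2}\,\|K^{1/2}\psi_p\|,\qquad 0\le r\le4.\tag{3.3}$$

For $r=0$ this is $\mathcal N\le K$. For $r\ge1$ put

$$w=\prod_{i\le r}(\cosh\theta_i)^{1/r}\le\frac1r\sum_{i\le r}\cosh\theta_i.$$

The Schwarz inequality gives

$$\|A^r\psi_p\|^2\le Cp^r\Big(\int\frac{d^r\theta}{w}\Big)\int w\,|\psi_p|^2.$$

The first integral is finite. By Bose symmetry the second is at most $p^{-1}\langle\psi_p,H_0\psi_p\rangle$. This proves (3.3).

Now $:\!\Phi^j\!:\,=\sum_r\binom jrA^{\dagger r}A^{j-r}$ with $j\le4$. It follows that, uniformly for $0\le v\le1$,

$$|\langle\xi_{p'},V_v\psi_p\rangle|\le C\,(p+1)\,\|K^{1/2}\xi_{p'}\|\,\|K^{1/2}\psi_p\|,\tag{3.4}$$

and the left side vanishes if $|p-p'|>4$. The forms thus extend by continuity from $\mathcal D_0$ to $\mathcal D$.

Let $\Pi_n$ project on $N\le n$. Apply the same estimate to differences of the phase factors and use dominated convergence. This shows that $K^{-1/2}\Pi_nV_v\Pi_nK^{-1/2}$ is norm continuous in $v$ on the closed interval $[0,1]$.

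For $v<1$ the line is space like and more can be said. Write $v=\tanh\alpha$ and $\gamma=\cosh\alpha=(1-v^2)^{-1/2}$. Let $\Lambda$ be the boost with $\Lambda^*a(\theta)\Lambda=a(\theta-\alpha)$. Then

$$\Lambda^*\Phi(vx,x)\Lambda=\Phi(0,x/\gamma),\qquad\Lambda^*H_0\Lambda\ge e^{-\alpha}H_0.\tag{3.5}$$

After the boost, $V_v$ and $B_v$ are time-zero Wick polynomials smeared with functions of the form $\gamma f(\gamma x)$. By *(a)* they commute on finite-particle vectors, and

$$\|V_v\mathcal N^{-2}\|+\|B_v\mathcal N^{-2}\|\le C\gamma^{1/2}.\tag{3.6}$$

These two bounded operators are norm continuous on $0\le v<1$, because shifts and dilations are continuous in $L^2$.

Next, divide $H_0$ equally among the $\nu$ intervals and apply (3.5) and *(b)*. We obtain

$$\tfrac12H_0+V_v\ \ge\ \frac{e^{-\alpha}}{2\nu\gamma}\sum_i|J_i|\;e\big(2\nu\gamma e^{\alpha}W_i\big).$$

Consequently, for each $v_0<1$ there is a number $c$ such that

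$$H_0+V_v+c\ \ge\ \tfrac12K\quad\text{on }\mathcal D,\qquad0\le v\le v_0.\tag{3.7}$$

The next two steps hold on any interval $[0,v_0]$, $v_0\le1$, on which (3.7) is true. We then use them to show that $v_0=1$ is allowed.

### Particle number estimate:

Take $n\ge4$. By (3.4) and (3.7), the form $H_0+V_v+c$ is closed on $\Pi_n\mathcal D$. Let $G=G_{v,n}$ be the inverse of the corresponding operator, extended by zero to $N>n$. It is norm continuous in $v$. We show that

$$\|\mathcal N^jG^j\|\le C_j,\qquad j=1,2,\dots,\tag{3.8}$$

uniformly in $v$ and $n$. This is a higher order estimate in the sense of [15], and we obtain it by the familiar double commutator method.

Let $\psi=G\xi$ and $f=\mathcal N^{a+1/2}$, with $a=0,\frac12,1,\dots$. Write $f_p=(p+1)^{a+1/2}$. Expanding in particle number gives

$$\langle f\psi,(H_0+V_v+c)f\psi\rangle=\mathrm{Re}\,\langle f^2\psi,\xi\rangle-\tfrac12\sum_{p,p'}(f_p-f_{p'})^2\langle\psi_p,V_v\psi_{p'}\rangle.$$

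For $|p-p'|\le4$ we have $(f_p-f_{p'})^2\le C_a(p+1)^{2a-1}$. Put $X_a=\|K^{1/2}\mathcal N^{a+1/2}\psi\|$. Then (3.4), (3.7) and $\mathcal N\le K$ give

$$\tfrac12X_a^2\le X_a\|\mathcal N^a\xi\|+C_aX_{a-1/2}^2.$$

Also $X_{-1/2}\le2\|\xi\|$ by (3.7). By induction, $X_a\le C_a\|\mathcal N^a\xi\|$. Hence $\|\mathcal N^{a+1}G\mathcal N^{-a}\|\le C_a$, and a product of such factors gives (3.8). The quartic degree is essential here, through the single power of $p+1$ in (3.4).

Let $S_n=\Pi_n-\Pi_{n-4}$ project on the top four sectors. From (3.8),

$$\|S_nG^j\|\le C_j\,n^{-j}.\tag{3.9}$$

### Tilting the line:

For $v<1$ let $V_{v,n}=\Pi_nV_v\Pi_n$ and $B_{v,n}=\Pi_nB_v\Pi_n$. These are bounded operators. Since $\Phi(vx,x)=e^{ivxH_0}\Phi(0,x)e^{-ivxH_0}$,

$$V_{v,n}-V_{v',n}=i\int_{v'}^{v}du\,[H_0,B_{u,n}].$$

This holds as a form identity on $\mathcal D_0$ by differentiation, and on the domain of $H_0$ by continuity.

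On the range of $\Pi_n$ the operator $H_0G=1-(V_{v,n}+c)G$ is bounded and norm continuous in $v$. The resolvent identity therefore shows that $G$ is norm differentiable, with

$$\partial_vG=-iG[H_0,B_{v,n}]G=-i[B_{v,n},G]+GRG,\qquad R=i[V_{v,n},B_{v,n}].\tag{3.10}$$

Because $V_v$ and $B_v$ commute, the remainder $R$ comes only from the truncation:

$$R=i\,\Pi_n\big(B_v(1-\Pi_n)V_v-V_v(1-\Pi_n)B_v\big)\Pi_n.$$

Thus $R=S_nRS_n$, and $\|R\|\le C\gamma n^4$ by (3.6).

Define unitaries $U_n(v,v')$ on the range of $\Pi_n$ by

$$\partial_vU_n=-iB_{v,n}U_n,\qquad U_n(v',v')=\Pi_n,$$

and extend them by zero. Since $\int_0^1\gamma\,dv=\pi/2$ is finite, (3.6) shows that they extend continuously to $v=1$ and to $v'=1$.

The commutator term in (3.10) now cancels, leaving

$$\partial_v\big(U_n^*G^jU_n\big)=\sum_{l=1}^jU_n^*\,G^lRG^{j+1-l}\,U_n.$$

By (3.9) the right side has norm at most $C_j\gamma\,n^{3-j}$. Integrating over $v$, we find

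$$\big\|U_n(v,v')\,G_{v',n}^j-G_{v,n}^j\,U_n(v,v')\big\|\le C_j\,n^{3-j},\qquad v,v'\in[0,v_0].\tag{3.11}$$

### Removal of the truncation:

We first extend (3.7) to the null line. Let $E_v$ be the infimum of $H_0+V_v$ over the unit vectors of $\mathcal D$. Then $\|G_{v,n}\|$ increases to $(E_v+c)^{-1}$ as $n\to\infty$. Taking $j=4$ in (3.11) gives $E_v=E_0$ for every $v<1$.

Apply this conclusion to the polynomials $2W_i$. We get $H_0+2V_v\ge E'$ with $E'$ independent of $v<1$, and by continuity the same bound holds at $v=1$. So (3.7) holds with $v_0=1$ and $c=(1-E')/2$. The estimates (3.9) and (3.11) are now available on all of $[0,1]$.

The forms $H_0+V_v$ on $\mathcal D$ are closable. To see this, suppose $\psi^{(l)}\to0$ in norm and is a Cauchy sequence in the form norm. By (3.7), $K^{1/2}\psi^{(l)}\to0$. By (3.4), its form product with each fixed vector of $\mathcal D$ then tends to zero. Its limit in the completion of $\mathcal D$ is therefore zero.

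Let $H_v$ denote the resulting self-adjoint operator for $0<v\le1$, and let $G_v$ be the resolvent at $-c$ for $0\le v\le1$. At $v=0$ the operator is $H_s^{e.t.}$, because *(a)* implies that the finite-particle vectors in the domain of $H_0$ are a core. The vector $G_{v,n}\xi$ is the orthogonal projection of $G_v\xi$ on $\Pi_n\mathcal D$ in the form scalar product. Hence $G_{v,n}\to G_v$ strongly.

It remains to show that the $U_n$ converge. Fix $v'$ and $\xi$, and put $\psi^{(n)}=G_{v',n}^6\xi$. By (3.9) and (3.11),

$$\|S_nU_n(v,v')\psi^{(n)}\|\le Cn^{-3}\|\xi\|.$$

For $n'>n$,

$$\partial_v\big[U_{n'}(v',v)U_n(v,v')\psi^{(n)}\big]=i\,U_{n'}(v',v)\,(\Pi_{n'}-\Pi_n)\,B_vS_n\,U_n(v,v')\psi^{(n)}.$$

By (3.6) this has norm at most $C\gamma^{1/2}n^{-1}\|\xi\|$. Integration gives

$$\big\|\big(U_{n'}(v,v')-U_n(v,v')\big)\psi^{(n)}\big\|\le C\|\xi\|/n.$$

Now $\psi^{(n)}\to G_{v'}^6\xi$, these limits form a dense set, and $\|U_n\|\le1$. So $U_n(v,v')$ converges strongly.

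The limits of $U_n(1,0)$ and $U_n(0,1)$ are mutually inverse contractions, hence unitary. Call the first one $U$. Then (3.11) gives $UG_0^4=G_1^4U$. Taking positive fourth roots, $UH_s^{e.t.}U^*=H_1$. Together with (3.2), this proves Theorem 1.

### Vacuum energy density:

For $\psi\in\mathcal D_0$ the expectation of $H_s^{l.f.}$ decreases to that of $H^{l.f.}$ as $s\to0$. Interchanging the two infima and using Theorem 1,

$$\inf H^{l.f.}=\lim_{s\to0}\,s\,\inf\mathrm{spec}\,H_s^{e.t.}.\tag{3.12}$$

For one interval the right side is $\lim sE(L/s,W)=L\,e(W)$, by *(b)*.

For several intervals, use the Feynman–Kac–Nelson formula [12],

$$\inf\mathrm{spec}\,H_s^{e.t.}=-\lim_{T\to\infty}T^{-1}\ln Z_T,$$

where $Z_T$ is the Euclidean partition function with $W_i$ on $[0,T]\times J_i$. By Nelson's symmetry, $Z_T$ is the vacuum expectation of a product of transfer operators in the $x$ direction. Bounding each by its norm gives

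$$Z_T\le\exp\Big[-\sum_i|J_i|\,E(T,W_i)\Big]\le\exp\Big[-T\sum_i|J_i|\,e(W_i)\Big].$$

For the opposite bound, cut each strip into squares of side $|J_i|$ and one remaining rectangle, and impose Dirichlet conditions on all sides. By Jensen's inequality the remaining rectangles contribute a factor bounded below uniformly in $T$. If $Z_i^D$ is the partition function of one square, we obtain

$$\sum_i|I_i|\,e(W_i)\ \le\ s\,\inf\mathrm{spec}\,H_s^{e.t.}\ \le\ -\sum_i|I_i|\,\frac{\ln Z_i^D}{|J_i|^2}.$$

By *(c)* the right side tends to the left side as $s\to0$. This proves Theorem 2.

As a check, take $W=\lambda\phi^4/4$ in second order. The state of four particles with momenta $k_i=\kappa z_i$, $\sum z_i=1$, contributes

$$-\frac{3\lambda^2}{(4\pi)^4m^2}\int_0^\infty d\kappa\,\Big|\int_Idy\,e^{i\kappa y}\Big|^2\int\frac{d^4z\;\delta(1-\sum z_i)}{\prod z_i\,\sum z_i^{-1}}=-L\,\frac{21\zeta(3)\lambda^2}{256\pi^3m^2}.\tag{3.13}$$

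The $\kappa$ integral equals $\pi L$. The $z$ integral is the Feynman parameter form of the covariant vacuum bubble, and equals $7\zeta(3)$. The result is the known covariant coefficient [5], for every $L$. It comes from total momenta of order $1/L$, which are lost if one sets $L=\infty$ at the outset, as explained in [7,8].

### Phase transition:

Take $W=\lambda\phi^4/4-h\phi$ and write $e(\lambda,h)$ for $e(W)$. This function is even and concave in $h$. By the Lee–Yang theorem [16] it is analytic for $h\ne0$. The covariant condensate is $\omega(h)=-\partial_he$, and its spontaneous value is $\omega_*=\lim_{h\downarrow0}\omega(h)$.

A *minimizing sequence* will mean a sequence of unit vectors in $\mathcal D_0$ whose energies tend to (2.5). Let $J\subset I$ be any subinterval and $Q$ a real polynomial of degree at most four. Theorem 2, applied with $W+tQ$ on $J$ and $t$ small, gives in every normalized state

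$$\langle H^{l.f.}\rangle+t\Big\langle\int_J:\!Q(\varphi)\!:\Big\rangle\ \ge\ L\,e(W)+|J|\,\big[e(W+tQ)-e(W)\big].$$

Use both signs of $t$. Along every minimizing sequence we then have

$$\frac1{|J|}\Big\langle\int_J:\!Q(\varphi)\!:\Big\rangle\ \longrightarrow\ \partial_t\,e(W+tQ)\big|_{t=0},\tag{3.14}$$

whenever this derivative exists. We draw four conclusions.

*i) The condensate.* For $h\ne0$ take $Q=\phi$. The mean of $\varphi$ over every subinterval tends to $\omega(h)$. The light-front field thus develops a condensate which is constant throughout $I$ and has exactly the covariant value.

*ii) The constraint equation.* With periodic boundary conditions, the shift $\phi\to\phi+u$ is a change of variables. By *(c)*,

$$e\big(W(\phi+u)+m^2u\phi+\tfrac12m^2u^2\big)=e(W).$$

The argument on the left is $W+uQ+O(u^2)$, with $Q=m^2\phi+W'(\phi)$. Since $e$ is locally Lipschitz, the derivative in (3.14) exists and vanishes for this $Q$. For $h\neq0$ write $\varphi=\omega+\tilde\varphi$ with $\omega=\omega(h)$. We find

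$$\omega(m^2+\lambda\omega^2)+\lambda\lim\frac1{|J|}\Big\langle\int_J\big(3\omega:\!\tilde\varphi^2\!:+:\!\tilde\varphi^3\!:\big)\Big\rangle=h.\tag{3.15}$$

As $h\to0$ this is the vacuum expectation of the constraint equation of [2]. Here it is derived rather than imposed, and it holds nonperturbatively on every subinterval.

*iii) The effective potential and the critical coupling.* Set $h=0$ in (2.2). Let $F(\omega)$ be the infimum of $\langle H^{l.f.}\rangle/L$ over the unit vectors of $\mathcal D_0$ with $L^{-1}\langle\int_I\varphi\rangle=\omega$. Every real $\omega$ occurs, as is seen by exciting a single mode.

The joint numerical range of two Hermitian forms is convex (the Toeplitz–Hausdorff theorem). So $F$ is a finite convex function. Theorem 2 says that $\inf_\omega[F(\omega)-h\omega]=e(\lambda,h)$, and therefore

$$F(\omega)=\sup_h\,\big[e(\lambda,h)+h\omega\big].\tag{3.16}$$

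This is the exact covariant effective potential. Its set of minima is $[-\omega_*,\omega_*]$. The coupling $\lambda_c$ at which this set first becomes a nontrivial interval is thus *the same in the two forms of dynamics*. Since $\omega_*=0$ at weak coupling and $\omega_*>0$ at strong coupling [17], we have $0<\lambda_c<\infty$.

*iv) The nature of the transition.* By (2.5) and (3.16), the two forms have identical thermodynamic singularities. In particular the order of the transition and all its thermodynamic exponents agree.

Let $\chi=\lim_{h\downarrow0}\omega(h)/h\in(0,\infty]$ be the susceptibility; the limit exists because $\omega(h)$ is concave for $h>0$ [16]. From (3.16),

$$F(\omega)-F(0)=\frac{\omega^2}{2\chi}+o(\omega^2).$$

In the covariant theory the Griffiths and Lebowitz inequalities imply that $1/\chi$ is continuous in the bare mass, and hence, by scaling, in $\lambda$ [18]. It is positive at weak coupling and vanishes when $\omega_*>0$. The light-front curvature $F''(0)$ therefore falls continuously to zero at a finite coupling. This is the exact counterpart of the one-loop instability found in [2].

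The curvature never becomes negative, so the range $0.53<g<6.19$ of [2], with an unstable symmetric phase and no broken one, is an effect of the approximation. With the numerical value of [6], the light-front transition lies at $g\approx1.76$.

## 4- Conclusions:

The light-front Hamiltonian on a finite interval contains the whole thermodynamics of the two dimensional $\phi^4$ theory. It does so in both phases, with the same bare parameters as the equal-time theory. This establishes at all couplings the agreement of the phase structure which was argued at one loop in [2] and proposed with vacuum transitions in [8]. It also holds in the region where the mass shift of [4] fails to give an invertible map.

Theorem 1 explains how a finite interval can have a phase transition. The term $\frac12s^2P^+$ suppresses large longitudinal momenta, and makes the system equivalent to an equal-time one of length $L/s$. For $s>0$ the ground state is unique [12] and the symmetry is unbroken. The infinite volume limit of the instant form is thus the removal of a cutoff on *large* $k^+$ in the front form. A practical consequence is that every light-front trial state gives a rigorous upper bound on the infinite volume vacuum energy density, and these bounds come arbitrarily close to it.

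The results have definite limits. They identify the light-front transition with the covariant one, but they do not compute $\lambda_c$, and we have not addressed the continuity of $\omega_*$ at $\lambda_c$. They concern (2.2), and not the translation invariant Hamiltonian with the vacuum terms omitted, which is the one used in most numerical work. Finally, our proof of (3.8) is specific to quartic interactions.

## References:

[1] P.A.M. Dirac, Rev. Mod. Phys. **21** (1949) 392.

[2] P.P. Srivastava, *Light-front quantized scalar field theory and phase transition*, arXiv preprint, December 1994.

[3] T. Maskawa and K. Yamawaki, Prog. Theor. Phys. **56** (1976) 270; C.M. Bender, S. Pinsky and B. van de Sande, Phys. Rev. **D 48** (1993) 816. For a recent calculation see S. Jawadekar, M.A. Sharaf and J.P. Vary, arXiv:2608.02972.

[4] M. Burkardt, Phys. Rev. **D 47** (1993) 4628.

[5] A.L. Fitzpatrick, E. Katz and M.T. Walters, *Nonperturbative matching between equal-time and lightcone quantization*, arXiv:1812.08177. Their coupling is our $\lambda/4$.

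[6] C. Delcamp and A. Tilloy, Phys. Rev. Research **2** (2020) 033278.

[7] S.-J. Chang and S.-K. Ma, Phys. Rev. **180** (1969) 1506; J. Collins, arXiv:1801.03960; L. Martinovič and A. Dorokhov, arXiv:1812.02336.

[8] S.S. Chabysheva and J.R. Hiller, *Tadpoles and vacuum bubbles in light-front quantization*, arXiv:2201.00123; see also *Zero modes on the light front*, arXiv:2502.01775.

[9] K. Hornbostel, Phys. Rev. **D 45** (1992) 3781; P.D. Mannheim, arXiv:1909.03548.

[10] S. Tomonaga, Prog. Theor. Phys. **1** (1946) 27; J. Schwinger, Phys. Rev. **74** (1948) 1439.

[11] V.S. Alves, A. Das and S. Perez, Phys. Rev. **D 66** (2002) 125008.

[12] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974, Chs. V and VI; M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975, Secs. X.7 and X.9.

[13] F. Guerra, Phys. Rev. Lett. **28** (1972) 1213; F. Guerra, L. Rosen and B. Simon, Commun. Math. Phys. **27** (1972) 10.

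[14] F. Guerra, L. Rosen and B. Simon, Ann. Math. **101** (1975) 111; Ann. Inst. H. Poincaré **A 25** (1976) 231.

[15] J. Glimm and A. Jaffe, Phys. Rev. **176** (1968) 1945; L. Rosen, Comm. Pure Appl. Math. **24** (1971) 417.

[16] B. Simon and R.B. Griffiths, Commun. Math. Phys. **33** (1973) 145.

[17] J. Glimm, A. Jaffe and T. Spencer, Ann. Math. **100** (1974) 585; Commun. Math. Phys. **45** (1975) 203.

[18] J. Glimm and A. Jaffe, Phys. Rev. **D 10** (1974) 536; O.A. McBryan and J. Rosen, Commun. Math. Phys. **51** (1976) 97. If a term $\sigma\phi^2/2$ is added to $W$, the half-Dirichlet susceptibilities obey $0\le-\partial_\sigma\chi\le\chi^2$ and increase to $\chi$ with the volume. Hence $1/\chi$ is Lipschitz in $\sigma$.
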